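# Attention Overload from a Single Uniform Draw

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Cheung, Ma, and Masatlioglu show that a preference $\succ$ explains a stochastic choice rule under attention overload exactly when the rule satisfies $\succ$-Regularity. We give a simpler proof of this theorem, valid on an arbitrary domain of menus. Each alternative receives one subinterval of $(0,1]$ and is considered when a uniform draw lands in it. The argument needs no division, no product measure, and no separate treatment of zero probabilities. It also recovers the sharp bounds on attention. The resulting rule uses at most $2m-2$ consideration sets on a menu of size $m\ge2$, and this number is best possible.

## 1 Introduction

This paper revisits the characterization of the Attention Overload Model (AOM) of Cattaneo, Cheung, Ma, and Masatlioglu (2026), henceforth CCMM. In that model a decision maker picks her favorite member of a random consideration set. The only restriction is that enlarging the menu never makes a given alternative more likely to be considered. The model is a stochastic counterpart of the competition filters of Lleras, Masatlioglu, Nakajima, and Ozbay (2017). CCMM's main result, their Theorem 1, says that its empirical content is a single family of inequalities, called $\succ$-Regularity.

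The work lies in sufficiency, where a distribution over consideration sets must be produced. The simplest earlier proof we know is in Section SA-2.1 of the current version of CCMM. It fixes a target probability of considering each alternative and meets the targets with a mixture of product measures. Those measures are calibrated through ratios of choice probabilities.

Our first contribution is a proof that needs no calibration. Lay the choice probabilities end to end on $(0,1]$, from the best alternative to the worst. Stretch each alternative's segment to the left until its length equals the target, and consider the alternatives whose stretched segments contain a uniform draw. Stretching to the left only adds an alternative where a better one is already considered, so it changes no choice.

Our second contribution concerns the size of the representation. The earlier construction can use exponentially many consideration sets. Ours uses at most $2|S|-2$ on a menu $S$ with at least two alternatives, and we exhibit data for which fewer will not do.

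Several ingredients are borrowed. The theorem, the necessity argument, and the targets are due to CCMM. Arranging choice probabilities along an ordering is the usual quantile construction, which also underlies the progressive representation of Filiz-Ozbay and Masatlioglu (2023). Meeting prescribed inclusion probabilities with intervals and one uniform draw goes back at least to systematic sampling (Madow, 1949). The closest construction we know is that of Matuschke (2022, Section 3.1), who uses overlapping intervals in network security games and notes that the resulting support has linear size. What we add is the placement: when each interval ends at its alternative's cumulative choice probability, choices and attention are matched at once.

Section 2 gives the model and the complete proof, derives its consequences, and compares the two constructions. Section 3 concludes. The Supplemental Appendix proves the auxiliary results, none of which is needed for the characterization.

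## 2 Representing Choice under Attention Overload

Let $X$ be a finite set and let $\mathcal D$ be any collection of nonempty subsets of $X$, called menus. A *choice rule* $\pi$ assigns to each $S\in\mathcal D$ a probability distribution $\pi(\cdot|S)$ on $S$. An *attention rule* $\mu$ assigns to each $S\in\mathcal D$ a probability distribution $\mu(\cdot|S)$ on the nonempty subsets of $S$. Zero probabilities are allowed. A *preference* $\succ$ is a strict linear order on $X$, and $b\succeq a$ means that $b\succ a$ or $b=a$. The following notions are those of CCMM.

**Definition 1 (Attention Frequency).** For $a\in S\in\mathcal D$, let $\phi_\mu(a|S)=\sum_{T\subseteq S:\,a\in T}\mu(T|S)$.

**Assumption 1 (Attention Overload).** If $S,T\in\mathcal D$ and $a\in T\subseteq S$, then $\phi_\mu(a|S)\le\phi_\mu(a|T)$.

**Definition 2 (AOM Representation).** The rule $\pi$ has an *AOM representation with* $\succ$ if some attention rule $\mu$ satisfies Assumption 1 and
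$$
\pi(a|S)=\sum_{T\subseteq S:\ a\text{ is }\succ\text{-best in }T}\mu(T|S)\qquad\text{whenever }a\in S\in\mathcal D.
$$

### 2.1 Behavioral Characterization

Fix $\succ$, and write
$$
F(a|S)=\sum_{b\in S:\ b\succeq a}\pi(b|S)
$$
for the probability of choosing $a$ or something better from $S$.

**Axiom 1 ($\succ$-Regularity).** If $S,T\in\mathcal D$ and $a\in T\subseteq S$, then $\pi(a|S)\le F(a|T)$.

Necessity takes one line. A chosen alternative has been considered, and the choice is at least as good as anything considered. Every AOM representation with $\succ$ therefore satisfies
$$
\pi(a|S)\le\phi_\mu(a|S)\le\phi_\mu(a|T)\le F(a|T)\qquad\text{for } S,T\in\mathcal D,\ a\in T\subseteq S. \tag{1}
$$

**Theorem 1 (Characterization; CCMM).** *A choice rule has an AOM representation with $\succ$ exactly when it satisfies $\succ$-Regularity.*

*Proof.* Necessity is (1). For sufficiency, put
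$$
q(a|S)=\min\{F(a|T):\ T\in\mathcal D,\ a\in T\subseteq S\}. \tag{2}
$$
This minimum weakly decreases as $S$ grows. By $\succ$-Regularity, and by taking $T=S$,
$$
\pi(a|S)\le q(a|S)\le F(a|S). \tag{3}
$$
Fix $S\in\mathcal D$ and drop it from the notation. Draw $u$ uniformly from $(0,1]$, and let $\mu(\cdot|S)$ be the distribution of
$$
C=\{a\in S:\ F(a)-q(a)<u\le F(a)\}. \tag{4}
$$

*Choice.* The blocks $\big(F(a)-\pi(a),\,F(a)\big]$, $a\in S$, partition $(0,1]$. Suppose $u$ lies in the block of $a$. Then $a\in C$, since $q(a)\ge\pi(a)$. No $b\in S$ with $b\succ a$ belongs to $C$, since $F(b)\le F(a)-\pi(a)<u$. Thus $C$ is never empty, and its best element is $a$ precisely on the block of $a$, which has probability $\pi(a)$.

*Attention.* The interval for $a$ in (4) has length $q(a)$ and, by (3), lies in $(0,1]$. Hence $\phi_\mu=q$, and Assumption 1 holds. ∎

The proof also covers CCMM's variant with an outside option. There $\sum_{a\in S}\pi(a|S)$ may be less than one, and the remainder is the probability of an empty consideration set. The blocks then partition $\big(0,\sum_{a\in S}\pi(a|S)\big]$, and (4) gives $C=\emptyset$ for every larger $u$.

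**Example 1.** Let $a\succ b\succ c\succ d$, and suppose two menus are observed.

| Menu | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| $\{a,b,c,d\}$ | 0.4 | 0.2 | 0.1 | 0.3 |
| $\{b,c,d\}$ | – | 0.4 | 0 | 0.6 |

Classical regularity fails at $c$, but $\succ$-Regularity holds. On the larger menu, $F=(0.4,0.6,0.7,1)$ and $q=(0.4,0.4,0.4,1)$. The intervals in (4) are $(0,0.4]$, $(0.2,0.6]$, $(0.3,0.7]$, and $(0,1]$, which gives the following rule.

| $u$ | $(0,0.2]$ | $(0.2,0.3]$ | $(0.3,0.4]$ | $(0.4,0.6]$ | $(0.6,0.7]$ | $(0.7,1]$ |
|---|---|---|---|---|---|---|
| $C$ | $\{a,d\}$ | $\{a,b,d\}$ | $\{a,b,c,d\}$ | $\{b,c,d\}$ | $\{c,d\}$ | $\{d\}$ |
| Choice | $a$ | $a$ | $a$ | $b$ | $c$ | $d$ |

On the smaller menu, $C=\{b,c,d\}$ if $u\le0.4$ and $C=\{d\}$ otherwise. ▲

### 2.2 Attentive at Binaries

CCMM also study a cap on the probability of considering only one member of a binary menu. The rule just constructed handles this restriction without modification.

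Let $\{a,b\}\in\mathcal D$ with $a\succ b$. Every representation with $\succ$ has $\mu(\{b\}|\{a,b\})=\pi(b|\{a,b\})$, because $b$ is chosen exactly when it is considered alone. Our rule has $q(b|\{a,b\})=1$ by (2), and hence $\mu(\{a\}|\{a,b\})=0$. These two facts prove their Corollary 3, which we state in an equivalent form.

**Corollary 1 (Binary Menus; CCMM).** *Let $\eta\in[1/2,1]$. The following are equivalent.*

1. *Some AOM representation with $\succ$ gives each singleton probability at most $\eta$ in every binary menu of $\mathcal D$.*
2. *$\succ$-Regularity holds, and $\pi(b|\{a,b\})\le\eta$ whenever $\{a,b\}\in\mathcal D$ and $a\succ b$.*

### 2.3 Revealed Attention

The proof of Theorem 1 uses only two properties of $q$: monotonicity in the menu and the bounds (3). It therefore realizes every admissible attention frequency. This recovers Theorems 2 and 3 of CCMM, along with the closing remark of their Section SA-2.1.

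**Corollary 2 (Attainable Frequencies; CCMM).** *Let $\pi$ satisfy $\succ$-Regularity. An array $(q(a|S))_{a\in S\in\mathcal D}$ is the attention frequency of an AOM representation with $\succ$ if and only if it satisfies (3) and weakly decreases as the menu grows. The largest such array is (2), and the smallest is*
$$
\underline q(a|S)=\max\{\pi(a|R):\ R\in\mathcal D,\ R\supseteq S\}.
$$

### 2.4 Comparison to the Product Construction

List a menu as $x_1\succ\cdots\succ x_m$, and abbreviate its choice probabilities and targets by $\pi_i$ and $q_i$. For $i\ge2$, CCMM define
$$
\lambda_i=\frac{q_i-\pi_i}{\pi_1+\cdots+\pi_{i-1}},
$$
with a separate convention when the denominator vanishes. A set $T$ with best element $x_i$ then receives probability
$$
\pi_i\prod_{j>i:\ x_j\in T}\lambda_j\prod_{j>i:\ x_j\notin T}(1-\lambda_j).
$$
They check that each $\lambda_i$ lies in $[0,1]$, sum the products over subsets to recover the choices, and compute the marginals to recover the targets. The last step again treats a zero denominator separately.

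Both proofs are elementary, and both start from (3). The saving comes after that point. Formula (4) introduces no further parameters and defines a distribution automatically. Its attention frequencies are lengths of intervals, and its choices follow from two comparisons of endpoints. A zero choice probability is just an empty block.

The representation is also smaller. If all $\pi_i$ are positive and $0<\lambda_i<1$ for $1<i<m$, the product construction uses at least $2^{m-1}$ sets. In (4), the consideration set changes only when $u$ passes an endpoint. Carathéodory's theorem could be used to thin out a product rule afterwards, but (4) attains the best possible general bound directly.

**Proposition 1 (Number of Consideration Sets).** *Let $m\ge2$.*

1. *Under $\succ$-Regularity, the rule given by (2) and (4) assigns positive probability to at most $2m-2$ subsets of each menu of size $m$.*
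2. *There exist a preference $\succ$, a $\succ$-regular choice rule, and a menu $S$ of size $m$ such that, in every AOM representation with $\succ$, the distribution $\mu(\cdot|S)$ assigns positive probability to at least $2m-2$ sets.*

## 3 Conclusion

The characterization of attention overload follows from giving each alternative an interval that ends at its cumulative choice probability. The right endpoints determine what is chosen, and the lengths determine how often each alternative is considered. The axiom of $\succ$-Regularity is exactly what allows those lengths to decrease weakly with the menu. The same formula yields the binary-menu refinement, the sharp attention bounds, and a representation of optimal worst-case size.

## Supplemental Appendix

### SA-1 Proof of Corollary 2

By (1), the attention frequency of any AOM representation with $\succ$ is monotone and satisfies (3). Conversely, given a monotone array satisfying (3), the proof of Theorem 1 shows that (4) represents $\pi$ with exactly those frequencies.

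The array (2) has both properties, as shown in that proof. The array $\underline q$ is monotone because a larger menu has fewer supersets. It is at least $\pi(a|S)$ because $R=S$ is allowed, and at most $F(a|S)$ by $\succ$-Regularity. Both arrays are therefore attained.

Finally, for menus with $a\in T\subseteq S\subseteq R$, (1) gives
$$
\pi(a|R)\le\phi_\mu(a|S)\le F(a|T).
$$
Maximizing over $R$ and minimizing over $T$ places every attainable array between $\underline q$ and (2). ∎

### SA-2 Proof of Proposition 1

*Part 1.* List the menu as $x_1\succ\cdots\succ x_m$. Since $\pi(x_1)=F(x_1)$, (3) gives $q(x_1)=F(x_1)$, so the interval of $x_1$ starts at $0$. Since $x_m$ is worst in every submenu containing it, (2) gives $q(x_m)=1$, so its interval is $(0,1]$. At most $2m-3$ of the $2m$ endpoints therefore lie strictly between $0$ and $1$. They divide $(0,1]$ into at most $2m-2$ half-open intervals, and $C$ is constant on each.

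*Part 2.* Let $\varepsilon=1/(4m)$. Choose
$$
p_1,\dots,p_{m-1}\in(2\varepsilon,3\varepsilon),\qquad r_2,\dots,r_{m-1}\in(3\varepsilon,4\varepsilon)
$$
so that the $2m-2$ numbers
$$
1,\quad p_1,\dots,p_{m-1},\quad r_2,\dots,r_{m-1} \tag{5}
$$
are linearly independent over $\mathbb Q$. They can be chosen one at a time, because the rational span of finitely many reals is countable. Set $r_1=p_1$. Then $p_i\le r_i\le p_1+\cdots+p_i$ for every $i<m$, and $\sum_{i<m}r_i<1$.

Let $X=\{x_1,\dots,x_m,z\}$ with $x_1\succ\cdots\succ x_m\succ z$, and let $S=X\setminus\{z\}$. The domain consists of $X$, $S$, and the menus $B_i=\{x_i,x_m\}$ for $1<i<m$. Define
$$
\pi(x_i|S)=p_i\ \text{ and }\ \pi(x_i|X)=r_i\quad(i<m),\qquad \pi(x_i|B_i)=r_i\quad(1<i<m).
$$
In each menu, give all remaining probability to $x_m$. In particular, $\pi(z|X)=0$.

For $i<m$, every menu $T$ containing $x_i$ satisfies $\pi(x_i|T)\le r_i\le F(x_i|T)$. For $x_m$ and $z$, the value of $F$ is always one. Thus $\succ$-Regularity holds.

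Now take any AOM representation with $\succ$. For $1<i<m$, (1) yields
$$
r_i=\pi(x_i|X)\le\phi_\mu(x_i|S)\le F(x_i|B_i)=r_i.
$$
Each number in (5) is therefore a sum of some of the weights $\mu(T|S)$: it is the total mass, a choice probability, or an attention frequency. The rational span of the positive weights thus has dimension at least $2m-2$, so there are at least $2m-2$ of them. ∎
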